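# Stable points with arbitrary stabilizers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We define stable points on an Artin stack, or a higher Artin stack, over a locally noetherian base, without any reductivity assumption. We prove that they form an open substack which has a coarse moduli space. We also determine which points have an étale neighborhood with a coarse moduli space, and which groups can replace the linearly reductive ones in Iwanari's existence theorem.

## Introduction

By the theorem of Keel and Mori [KM] (see also [Ry]), an Artin stack with finite inertia has a coarse moduli space. Iwanari [Iw] found a condition on a single point which plays the same role for stabilizers of positive dimension. Over a perfect field, he calls a closed point *GIT-like p-stable* if two conditions hold. The stabilizer must be linearly reductive. Over the reduced versal deformation, the automorphism group must be an extension of a finite group scheme by a smooth affine one with connected fibers. His main theorem provides a coarse moduli space for the open substack of such points.

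Both conditions are restrictive in characteristic $p$. The first excludes $\mathrm{SL}_2$, $\mathbb G_a$ and $\mathbb Z/p$. The second can fail on a smooth stack with connected stabilizers of constant dimension (Example 2.3).

Linearly reductive stabilizers are now well understood through the work of Alper, Hall and Rydh [AHR] and of Alper, Halpern-Leistner and Heinloth [AHH]. For other reductive groups, the criterion of [AHH] assumes étale quotient presentations, whose existence is Conjecture 6.15 of [AH]. For non-reductive groups there are existence theorems assuming a flat subgroup of the inertia with finite quotient ([Ar], [Iw, Theorem 3.1]), or a grading of the unipotent radical ([BDHK], [Mo], [CM]). Kollár [Ko] and Witaszek [Wi] construct quotients of finite equivalence relations in positive and mixed characteristic, but the isomorphism relation of a stack is in general only constructible.

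We make none of these assumptions. Let $\mathcal X$ be a quasi-separated Artin stack, or Artin $n$-stack, locally of finite type over a locally noetherian scheme $S$. We call a point $x$ *stable* if it satisfies the following conditions (see Section 2).

- **(a)** The stabilizers of all generizations of $x$ have the same dimension.
- **(b)** If $\xi$ is an object over a discrete valuation ring with special fiber $x$, then every irreducible component of $\operatorname{Aut}(\xi)$ meets the special fiber.
- **(c)** At each generization $y$ of $x$ of characteristic zero, every rational function on $\overline{\{y\}}$ lifts to a formal function.

**Theorem A.** *The stable points form an open substack $\mathcal X^s$, and there is a coarse moduli map $\pi:\mathcal X^s\to X$ with $X$ locally of finite type over $S$. The map $\pi$ is a universal homeomorphism and remains a coarse moduli map after flat base change. Every point of $X$ has an affine étale neighborhood $U$ such that $\mathcal X^s\times_XU$ has a faithfully flat cover by a scheme finite over $U$.*

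*Condition (c) is empty if $S$ has positive characteristic. It follows from (a) if $\mathcal X_{\mathbb Q}$ is reduced. It also follows from (a) if $\mathcal X$ is a 1-stack with separated diagonal and the reduced identity component of the stabilizer of $x$ is reductive.*

This contains the Keel–Mori theorem and Iwanari's existence theorem for GIT-like p-stable points. In characteristic $p$ the stabilizers are arbitrary, and the hypotheses depend only on $\mathcal X_{\rm red}$. Our second result says what the conditions are equivalent to.

**Theorem B.**

1. *A point $x$ satisfies (a) and (c) if and only if it has a representable étale neighborhood with a coarse moduli space. The neighborhood can be chosen to preserve the stabilizer of $x$ and to have an affine coarse moduli space.*
2. *We have $\mathcal X^s=\mathcal X$ if and only if $\mathcal X$ has a coarse moduli space $X$ satisfying the following form of Luna's fundamental lemma. Whenever a representable étale morphism $\mathcal Y\to\mathcal X$ preserves the stabilizer of a geometric point $\zeta$, there are an étale neighborhood $U\to X$ of the image of $\zeta$ and an $\mathcal X$-morphism $\mathcal X\times_XU\to\mathcal Y$ through $\zeta$.*

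The third result gives the optimal replacement for linear reductivity.

**Theorem C.** *Let $G$ be a group scheme of finite type over an algebraically closed field $k$, not necessarily affine. The following are equivalent.*

1. *On every Artin 1-stack over $k$, each $k$-point with stabilizer $G$ satisfying (a) and (b) has an open neighborhood with a coarse moduli space.*
2. *Either $\operatorname{char}k>0$, or all finite-dimensional representations of $G$ are semisimple.*

We do not treat points where the stabilizer dimension jumps. The flat cover in Theorem A is weaker than Iwanari's local presentation as an affine scheme modulo a linearly reductive group, which cannot exist for general stabilizers. Also, (b) is not necessary for the mere existence of a coarse moduli space, as the gerbe in [Iw, Remark 6.10] shows.

The outline of the proof (slice, split off a subgroupoid, take norms, descend) is that of [KM]. The idea of first working modulo nilpotents and then lifting invariants is taken from [Iw]. The new difficulty is that our groupoids have positive-dimensional fibers, so there is no norm, and there may be no flat subgroup to divide by. We take norms along a finite flat complete intersection $T$ mapping to the groupoid. Although $T$ is not a subgroupoid, a count of multiplicities shows that these norms are invariant modulo nilpotents.

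Sections 1 and 2 contain conventions and definitions. Section 3 constructs the norms, and Section 4 deforms them to true invariants. Section 5 builds the coarse moduli space. Section 6 compares our notion with Iwanari's and proves Theorem C. Section 7 gives applications.

## 1. Preliminaries

A *stack* is an underived Artin $n$-stack for some $n$ ([Si], [TVe]), locally of finite type over $S$, whose iterated diagonals are quasi-compact. We also use base changes of such stacks. The reader may take $n=1$, in which case fiber products of schemes over $\mathcal X$ are algebraic spaces. In general they are $(n-1)$-stacks. Flatness, the Cohen–Macaulay property, dimension, constructibility and multiplicity along an irreducible component are defined on smooth atlases. "Representable" means representable by algebraic spaces. In proofs we assume $S=\operatorname{Spec}\Lambda$.

The letter $K$ denotes an algebraically closed field. Over a discrete valuation ring, the subscripts $\eta$ and $0$ denote the generic and special fibers. A *coarse moduli map* is a morphism to an algebraic space which is bijective on isomorphism classes of $K$-points for all $K$, and is universal for $S$-morphisms to algebraic spaces. It is *uniform* if this persists after flat base change.

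Let $\xi\in\mathcal X(K)$ represent $x$. Translations act transitively on the $K$-points of $\operatorname{Aut}(\xi)$, so its irreducible components are disjoint and have a common dimension $d(x)$. (For $n>1$ this may be negative.) Chevalley's theorem, applied along the identity section, shows that $d$ is upper semicontinuous.

If $\mathcal Y\to\mathcal X$ is representable and étale, then $\operatorname{Aut}(\xi)$ acts on the discrete fiber $\mathcal Y_\xi$. For $\zeta\in\mathcal Y_\xi$, the group $\operatorname{Aut}(\zeta)$ is the open subgroup fixing $\zeta$. The morphism *preserves the stabilizer* of $\zeta$ if $\zeta$ is a fixed point.

**Lemma 1.1.** *Every point $x$ lies in the image of a flat Cohen–Macaulay morphism $W\to\mathcal X$ of pure relative dimension $d(x)$, with $W$ affine and of finite type over $S$. If $x$ has characteristic zero, the morphism can be taken smooth.*

*Proof.* Start from a smooth $W$ and use descending induction on the relative dimension $e$. Put $W_\xi=W\times_{\mathcal X,\xi}\operatorname{Spec}K$. The fiber of $W_\xi\to W_K$ over $b\in W(K)$ is $\operatorname{Isom}(\xi,b)$, so $e\ge d(x)$.

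If $e>d(x)$, some $f\in\mathcal O(W)$ is non-constant on an irreducible component of $W_\xi$. Then $f:W_\xi\to\mathbb A^1_K$ is flat on a non-empty open substack, and in characteristic zero it is smooth on one. The image of this substack is cofinite. So it contains a root of a monic $q\in\mathbb Z[z]$, which we take linear in characteristic zero. By the fiberwise criterion, $\{q(f)=0\}\to\mathcal X$ is flat and Cohen–Macaulay (respectively smooth) of relative dimension $e-1$ at some point over $x$. These conditions are open. ∎

When $d$ is constant, we call such a $W$ a *slice*. Then $W_\xi$ and its non-empty fibers over $W(K)$ all have pure dimension $d$. Hence:

**(1.1)** Every connected component of $W_\xi$ is irreducible of dimension $d$, lies over a single $b\in W(K)$, and has the same reduction as a component of $\operatorname{Isom}(\xi,b)$.

In particular only finitely many points of $W(K)$ are isomorphic to $\xi$. Applying this over the algebraic closure of a residue field, we get:

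**(1.2)** If $K$-points of two slices are isomorphic in $\mathcal X$, their residue fields have the same algebraic closure in $K$.

## 2. Stability

Let $y$ be a point of $\mathcal X$. Let $\mathcal N_0$ be its reduced closure, and let $\mathcal N_r$ be the $r$-th infinitesimal neighborhood of $\mathcal N_0$. With $\mathcal U$ running over the open neighborhoods of $y$, put
$$
k(y)=\varinjlim_{\mathcal U}\Gamma(\mathcal U\cap\mathcal N_0,\mathcal O),\qquad
\widehat{\mathcal O}_y=\varprojlim_r\varinjlim_{\mathcal U}\Gamma(\mathcal U\cap\mathcal N_r,\mathcal O).
$$
Elements of $\widehat{\mathcal O}_y$ are *formal functions* at $y$. They pull back to any noetherian $\mathcal X$-scheme all of whose points map to $y$, and hence to complete local rings at points over $y$. The ring $k(y)$ is a field, and the image of $\widehat{\mathcal O}_y$ is a subfield. We say that $y$ has the *lifting property* if $\widehat{\mathcal O}_y\to k(y)$ is surjective.

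**Definition 2.1.** A point $x$ is *stable* if:

- **(a)** $d(y)=d(x)$ for every generization $y$ of $x$;
- **(b)** for every discrete valuation ring $V$ and every $\xi\in\mathcal X(V)$ sending the closed point to $x$, each irreducible component of $\operatorname{Aut}(\xi)$ meets $\operatorname{Aut}(\xi)_0$;
- **(c)** every generization of $x$ of characteristic zero, including $x$ itself, has the lifting property.

Condition (b) is a variant of the valuative criterion for unpunctured inertia in [AHH]. Condition (c) is a generic form of Iwanari's property $(\mathbb L)$.

**Remark 2.2.** By semicontinuity, (a) says that $d$ is constant near $x$. Conditions (a) and (b) depend only on $\mathcal X_{\rm red}$. Condition (b) can be checked after an extension of $V$. It holds if the inertia is finite, or if all stabilizers are connected.

**Example 2.3.** In characteristic $p$, let $(u_0,u_1,u_2)\in\mathbb G_a^3$ act on $\mathbb A^2\times\mathbb A^3$ by fixing $(a,b)\in\mathbb A^2$ and translating $\mathbb A^3$ by
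$$(u_1^p-a^pu_0,\ u_2^p-b^pu_0,\ bu_1-au_2).$$
The stabilizer is $\mathbb G_a$ if $(a,b)\ne0$, and $\mathbb G_a\times\alpha_p^2$ otherwise. So every point of the smooth stack $[\mathbb A^5/\mathbb G_a^3]$ is stable.

However, near the origin the inertia has no flat closed subgroup of relative dimension one. Such a subgroup would be the whole stabilizer where $(a,b)\neq0$. Its fiber at the origin would then be $\{u_1^p=u_2=0\}$ when computed along the $a$-axis, and $\{u_1=u_2^p=0\}$ along the $b$-axis. Thus the origin satisfies none of the stability conditions of [Iw], and no rigidification reduces this example to the Keel–Mori theorem.

## 3. Invariants modulo nilpotents

In this section $d$ is constant and $W$ is a slice. For a noetherian $\mathcal X$-scheme $Y$, put $F=Y\times_{\mathcal X}W$, with projections $s:F\to Y$ and $t:F\to W$. A *fiber component* is a connected component of a fiber of $s$. It is irreducible by (1.1). Given a scheme $T$ of finite type over $Y$ and a $Y$-morphism $T\to F$, let $\langle T\rangle\subset|F|$ be the union of the fiber components meeting the image of $T$. This commutes with base change on $Y$.

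**Definition 3.1.** A *chart* of $\mathcal X$ is a surjective slice $W$ such that, with $R=W\times_{\mathcal X}W$:

- **(C1)** $|R|=\langle T\rangle$ for some $T\to R$ which is finite over $W$ through $s$;
- **(C2)** there is a finite $S$-morphism $c$ from $W$ to an affine scheme such that $c(a)=c(b)$ whenever $a,b\in W(K)$ are isomorphic in $\mathcal X$.

Our goal in this section is the following result.

**Theorem 3.2.** *Let $w$ be a geometric point of $W$ over $x$. There is an étale neighborhood $W'\to W$ of $w$ such that $W'\to\mathcal X$ factors as a chart $W'\to\mathcal X'$ followed by a representable étale morphism $\mathcal X'\to\mathcal X$. The latter preserves the stabilizer of $w$. If $x$ satisfies (b), it can be chosen to preserve all stabilizers.*

**Lemma 3.3.** *The set $\langle T\rangle$ is constructible.*

*Proof.* By noetherian induction and Chevalley's theorem, we may assume $Y$ integral and replace it by any integral scheme of finite type dominating it. So we may assume $F=\coprod F_i$, where each $F_i$ has geometrically irreducible generic fiber. Likewise we may assume that there are smooth morphisms $\widetilde F_i\to F_i$ from schemes with geometrically irreducible generic fibers.

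After shrinking $Y$, all fibers of $\widetilde F_i$ are geometrically irreducible [EGA, 9.7.7], and the complement of its image in $F_i$ has fibers of dimension $<d$. Then all fibers of $F_i$ are irreducible. After shrinking again, $T$ meets either all of them or none. ∎

From now on $Y$ is the strict henselization of $W$ at $w$. Let $C_1,\dots,C_h$ be the components of the closed fiber of $F$ which lie over $w$. They correspond to the components of $\operatorname{Aut}(w)$ and are geometrically irreducible.

For each $j$, choose a smooth morphism $\widetilde F_j\to F$ of pure relative dimension from an affine scheme, and a closed point of its closed fiber lying over $C_j$. Choose functions $u=(u_1,\dots,u_e)$ on $\widetilde F_j$ forming a system of parameters of the closed fiber at that point. They form a regular sequence there. Since $Y$ is henselian, after shrinking $\widetilde F_j$ the scheme $T_j=\{u=0\}$ is local, finite and flat over $Y$.

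Let $T$ be a disjoint union of copies of the $T_j$, chosen so that **the total degree of the copies of $T_j$ is positive and independent of $j$**. Put $P=\langle T\rangle$. Its closed fiber is $\bigcup C_j$.

Let $a$ be a field-valued point of $Y$ and $Z\subset F_a$ a closed substack. Define $T\cdot Z$ as the sum, over the pieces of $T$, of the Euler characteristics of the Koszul complexes of $u$ on $\widetilde F_j\times_FZ$. This number has three standard properties.

- **(I1)** We have $T\cdot Z=\sum_C\operatorname{mult}_C(Z)\,T\cdot C_{\rm red}$, where $C$ runs over the components of $F_a$. The number $T\cdot C_{\rm red}$ is positive if $T$ meets $C$, and zero otherwise. Indeed, the Koszul Euler characteristic is a Samuel multiplicity [Se, IV.A.3].
- **(I2)** If $Z$ is open and closed in $F_a$, then $T\cdot Z=\deg(T\times_FZ)$, because $F_a$ is Cohen–Macaulay.
- **(I3)** If $V$ is a discrete valuation ring over $Y$ and $Z\subset F_V$ is closed and $V$-flat, then $T\cdot Z_\eta=T\cdot Z_0$. Indeed, the Koszul complex has $V$-flat terms and $V$-finite homology.

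The group $\operatorname{Aut}(w)$ acts on the geometric closed fiber of $F$ and permutes the $C_j$ transitively. So they have equal multiplicities. By (I1), (I2) and the choice of $T$, the number $T\cdot(C_j)_{\rm red}$, computed on the geometric closed fiber, is an integer $\iota$ independent of $j$.

**Lemma 3.4.** *The set $P$ is open. For each $a\in Y(K)$, the number $T\cdot C_{\rm red}$ is the same for all components $C$ of $P_a$.*

*Proof.* For openness, by Lemma 3.3 it suffices to show that a discrete valuation ring $\operatorname{Spec}V\to F$ whose closed point lies in $P$ has its generic point in $P$. View it as a section of $F_V$. Let $Z$ be the reduced closure of the component of $F_\eta$ through its generic point. Then $Z$ is flat over $V$, so $Z_0$ has pure dimension $d$. Hence $Z_0$ contains the whole component of $F_0$ through the closed point of the section. Thus $T\cdot Z_\eta=T\cdot Z_0>0$, and $Z_\eta$ meets $T$.

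For the second assertion, choose a complete discrete valuation ring $V$ with algebraically closed residue field, and a local morphism $\alpha:\operatorname{Spec}V\to Y$ whose generic point has the same image as $a$. After a finite extension of $V$, the points of $T_\eta$ are rational and the reduced components of $P_\eta$ are geometrically integral. Let $H$ be the closure of $(\operatorname{Aut}(\alpha)_\eta)^0_{\rm red}$ in $\operatorname{Aut}(\alpha)$.

Let $C$ be a component of $P_\eta$, and let $Z\subset F_V$ be its reduced closure. A point of $T_\eta$ mapping to $C$ extends over $V$, since $T$ is finite. This gives $\beta\in W(V)$ specializing to $w$, and an isomorphism $\phi:\alpha\to\beta$ in $\mathcal X(V)$. By (1.1), $Z$ lies in the closed substack $\operatorname{Isom}(\alpha,\beta)$ of $F_V$, and composition with $\phi$ is an isomorphism $H\cong Z$. As $Z_0$ is supported on $\bigcup C_j$, we obtain
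$$T\cdot C_{\rm red}=T\cdot Z_0=\iota\cdot(\text{sum of the multiplicities of the components of }H_0).$$
The right side does not depend on $C$. ∎

Regard $P$ as an open substack of $F$, and let $E\subset Y\times_SW$ be its schematic image. By (1.1), $E$ is set-theoretically the image of $T$. So $E$ is finite over $Y$ and local, with the same residue field as $Y$. Therefore $E\to W$ lifts uniquely to a morphism $\tilde t:E\to Y$ which agrees with $s$ at the closed point.

Using $\tilde t$, we write $K$-points of $P$ as triples $(a,b,\phi)$, with $a,b\in Y(K)$ and $\phi:a\to b$ an isomorphism in $\mathcal X$. Here $b$ is determined by $a$ and the image of $b$ in $W(K)$.

**Lemma 3.5.** *These triples include the identities and are closed under inversion and composition.*

*Proof.* Fix $a\in Y(K)$. Choose any valuation ring $V$ of $K$ such that $a$ extends to a local morphism $\operatorname{Spec}V\to Y$; such a ring exists. We claim that $(a,b,\phi)\in P$ if and only if:

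($*$) $b$ extends to a $V$-point of $Y$ which agrees with $a$ at the closed point, and the component of $\phi$ in $\operatorname{Isom}(a,b)$ contains an isomorphism defined over $V$.

If the triple lies in $P$, its component contains the image of a $K$-point of $T$. This point extends over $V$, which gives ($*$).

Conversely, ($*$) gives a $V$-point of $F$ whose closed point lies in $\bigcup C_j$. It lies in $P$ because $P$ is open. Its image under $\tilde t$ agrees with $b$ over $W$ and at the closed point, so it equals $b$. This proves the claim.

Under ($*$), the ring $V$ is also an admissible choice for $b$. The lemma follows. ∎

For $f\in\mathcal O(W)$, let $\chi_f\in\mathcal O(Y)[z]$ be the characteristic polynomial of multiplication by $t^*f$ on $\mathcal O(T)$.

**Proposition 3.6.** *If $(a,b,\phi)\in P(K)$, then $\chi_f(a)=\chi_f(b)$ in $K[z]$. Moreover $f(a)$ is a root of $\chi_f(a)$.*

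*Proof.* Let $\Omega\subset W(K)$ be the image of $P_a$. By Lemma 3.5, $\Omega$ contains the image of $a$ and is also the image of $P_b$. The same lemma shows that the number of components of $P_a$ over $v\in\Omega$ is independent of $v$.

Let $m(v)$ be the multiplicity of $F_a$ along a component over $v$. The group $\operatorname{Aut}(a)$ permutes these components transitively, and $F_a\cong W_v$ over $W_K$. So $m(v)$ depends only on $v$.

By (I1), (I2) and Lemma 3.4, the degree $n(v)$ of the part of $T_a$ over $v$ is proportional to $m(v)$. Hence
$$
\chi_f(a)=\prod_{v\in\Omega}(z-f(v))^{n(v)},\qquad n(v)=\frac{m(v)\,\deg(T/Y)}{\sum_{v'\in\Omega}m(v')}.
$$
This depends only on $\Omega$. ∎

*Proof of Theorem 3.2.* (Step 1) Let $f_1,\dots,f_r$ generate $\mathcal O(W)$ over $\Lambda$. The coefficients of the $\chi_{f_i}$ define a morphism $c:Y\to\mathbb A^N_S$. By Proposition 3.6, each $f_i$ is a root of a power of $\chi_{f_i}$. The morphism $c$ and these monic equations descend to an affine étale neighborhood $W^\flat$ of $w$, which is then quasi-finite over $\mathbb A^N_S$.

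Let $Q=\varprojlim Q_\lambda$ be the strict henselization of $\mathbb A^N_S$ at $c(w)$, with the $Q_\lambda$ affine and étale. Then $Y$ is an open and closed subscheme of $W^\flat\times_{\mathbb A^N}Q$, finite over $Q$. So there is an index $\mu$ such that
$$Y=\varprojlim_{\lambda\ge\mu}W_\lambda,\qquad W_\lambda=W_\mu\times_{Q_\mu}Q_\lambda,$$
with $W_\mu$ étale over $W$ and finite over $Q_\mu$.

The two morphisms $E_{\rm red}\rightrightarrows Y\to Q$ agree over $\mathbb A^N_S$ by Proposition 3.6. They also agree at the closed point, so they coincide.

(Step 2) Through $\tilde t$, identify $P$ with an open substack of $Y\times_{\mathcal X}W_\mu$. It is still equal to $\langle T\rangle$ there. Put $F_\lambda=W_\lambda\times_{\mathcal X}W_\mu$. For large $\lambda$, the morphism $T\to P$ descends to $T_\lambda\to P_\lambda$, with $P_\lambda\subset F_\lambda$ open and $T_\lambda$ finite over $W_\lambda$.

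Let $G_\lambda\subset F_\lambda$ be the closed substack where the two maps to $Q_\mu$ agree. Then
$$G_\lambda=G_\mu\times_{Q_\mu}Q_\lambda=W_\lambda\times_{\mathcal X\times_SQ_\lambda}W_\lambda,$$
so $G_\lambda$ is also a closed subgroupoid of $R_\lambda=W_\lambda\times_{\mathcal X}W_\lambda$. Consider the following conditions:

- $|P_\lambda|=\langle T_\lambda\rangle$;
- $|P_\lambda|\subset|G_\lambda|$;
- $|P_\lambda|$ contains the identities and is closed under inversion and composition in $G_\lambda$.

These are inclusions of constructible sets, by Lemma 3.3. They hold in the limit, by Step 1 and Lemma 3.5. So they hold for large $\lambda$.

Let $N\subset R_\lambda$ be the inverse image of $P_\lambda$. The inverse image of the open diagonal under $N_{\rm red}\to Q_\lambda\times_{Q_\mu}Q_\lambda$ defines an open substack $R'\subset N$. Its underlying set is $|P_\lambda|\subset|G_\lambda|$, so $R'$ is an open subgroupoid of $R_\lambda$. The representable étale morphism $R'\to P_\lambda$ has one-point geometric fibers, so it is an isomorphism. Put $W'=W_\lambda$.

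(Step 3) Let $Z$ be an $\mathcal X$-scheme. Then $R'$ induces an open equivalence relation on any smooth atlas of $W'\times_{\mathcal X}Z$ over $Z$. The fppf quotient is independent of the atlas. As a quotient by a flat equivalence relation, it is an algebraic space [Ar]. It is flat and locally of finite presentation over $Z$ with open diagonal, hence étale over $Z$.

These quotients commute with base change. They define a representable étale morphism $\mathcal X'\to\mathcal X$ and a surjection $W'\to\mathcal X'$ with $W'\times_{\mathcal X'}W'=R'$. The data $T_\lambda$ and $W'\to Q_\lambda$ make $W'$ a chart. The stabilizer of $w$ is preserved because $P\supset\bigcup C_j$.

(Step 4) Suppose that $x$ satisfies (b). Let $I\subset F$ be the automorphism group of the object $Y\to\mathcal X$. As a set, $I$ is a union of fiber components, and its closed fiber lies in $P$.

Every point of $Y$ is the image of the generic point under a local morphism from the spectrum of a discrete valuation ring $V$. By (b), the closure in $I_V$ of each component of $I_\eta$ meets the open set $P_V$. So that component lies in $P_V$, and thus $I\subset P$. For large $\lambda$, the groupoid $R'$ therefore contains all automorphisms of points of $W'$. ∎

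## 4. Deformation of invariants

Suppose that $\mathcal X'$ has a chart $W=\operatorname{Spec}A$, and put $R=W\times_{\mathcal X'}W$. Let $D$ be the image of $A\otimes_\Lambda A\to\Gamma(R,\mathcal O)$. By (C1), $\operatorname{Spec}D$ is set-theoretically the image of $T$. So $s:A\to D$ is finite, and by symmetry so is $t:A\to D$.

Let $\mathfrak n$ be the nilradical of $D$. For $i\ge1$ put
$$B_i=\{f\in A: t(f)-s(f)\in\mathfrak n^i\}.$$
For large $i$ this is $B=\Gamma(\mathcal X',\mathcal O)$. By (C2), $A$ is finite over $B_1$. Whenever $A$ is finite over $B_i$, the latter is of finite type over $\Lambda$ by the Artin–Tate lemma.

**Lemma 4.1.** *Suppose that $A$ is finite over $B_i$. Then two $K$-points of $W$ have the same image in $\operatorname{Spec}B_i$ if and only if they are isomorphic in $\mathcal X'$. In particular $|\mathcal X'|$ is homeomorphic to $\operatorname{Spec}B_i$.*

*Proof.* The ring $B_i$ is the kernel of the $B_i$-linear map $t-s:A\to D/\mathfrak n^i$. This persists after passing to the strict henselization of $B_i$ at a $K$-point. Then $W$ and $\operatorname{Spec}D/\mathfrak n^i$ become disjoint unions of local schemes. The pieces of $W$ correspond to the $K$-points of the fiber.

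The union of the pieces belonging to one isomorphism class defines an idempotent in the kernel of $t-s$. That kernel is local, so there is only one class. The converse is clear. Finally, both spaces carry the quotient topology of $W$. ∎

**Lemma 4.2.** *Let $d$ be constant on $\mathcal X$, and let $y$ have characteristic zero.*

1. *Suppose that $y$ has a representable étale neighborhood $\mathcal X'$ with a morphism to an affine scheme, and that this morphism is quasi-finite on a slice through a point over $y$. Then $y$ has the lifting property.*
2. *If $\mathcal X$ is reduced at $y$, then $y$ has the lifting property.*
3. *If $w$ is a point of a slice lying over $y$, then $k(w)$ is algebraic over $k(y)$.*

*Proof.* (1) We may assume $\mathcal X'$ quasi-compact. After shrinking $\mathcal X$ around $y$, the morphism $\mathcal X'\to\mathcal X$ is finite étale of positive degree over $\mathcal N_0$, hence over every $\mathcal N_r$. The characteristic polynomials of a function on $\mathcal X'$ over the $\mathcal N_r$ define a monic polynomial over $\widehat{\mathcal O}_y$.

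Let $L\subset k(y)$ be the image of $\widehat{\mathcal O}_y$, and let $w$ be a point of the given slice over $y$. The values at $w$ of functions on $\mathcal X'$ are algebraic over $L$. By quasi-finiteness, so is $k(w)$.

Thus every element of $k(y)$ is a simple root of a polynomial over $L$. Lift the coefficients to $\widehat{\mathcal O}_y$. Near $y$, the root then lifts uniquely to each thickening $\mathcal N_r$. Hence $L=k(y)$. By (1.2), we have also proved (3) under the hypothesis of (1).

(2) Shrink $\mathcal X$ so that it is reduced, and apply Theorem 3.2 to a smooth slice through $y$. The groupoid of the resulting chart is reduced. So the finite morphism $c$ of (C2) descends to $\mathcal X'$, and (1) applies.

(3) Replace $\mathcal X$ by $\mathcal N_0$. This changes neither field, and the hypothesis of (1) now holds by the proof of (2). ∎

**Lemma 4.3.** *Let $B$ be a $\Lambda$-algebra of finite type, $\mathfrak q$ a prime, and $\delta:B\to M$ a $\Lambda$-derivation into a finite module. Assume:*

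($\dagger$) *for every prime $\mathfrak p\subset\mathfrak q$ of residue characteristic zero, $k(\mathfrak p)$ is algebraic over the image of $\ker(\widehat B_{\mathfrak p}\to\widehat M_{\mathfrak p})$.*

*Then, after inverting an element outside $\mathfrak q$, the morphism $\operatorname{Spec}B\to\operatorname{Spec}(\ker\delta)$ is a finite universal homeomorphism.*

*Proof.* We use induction on $\dim M_{\mathfrak q}$ and invert elements outside $\mathfrak q$ freely. The case $M_{\mathfrak q}=0$ is trivial.

Condition ($\dagger$) passes to quotients $M/M'$. Suppose the conclusion holds for $B\to M/M'$, with kernel $B'$. Then $B'$ is of finite type, and $0\to B'\to B\to M/M'$ is an exact sequence of finite $B'$-modules. It stays exact after completion, so $\delta:B'\to M'$ satisfies ($\dagger$).

Applying this along a prime filtration of $M$, we reduce to the case $M=\widetilde B/\tilde{\mathfrak p}$, where $\tilde{\mathfrak p}$ is prime and $B\subset\widetilde B$ induces a finite universal homeomorphism. Put $\mathfrak p=\tilde{\mathfrak p}\cap B$. We may assume $\mathfrak p\subset\mathfrak q$.

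If $k(\mathfrak p)$ has characteristic $p>0$, then $f^p$ and $pf$ lie in $\ker\delta$ for all $f\in B$. This gives the conclusion.

Otherwise $k(\tilde{\mathfrak p})=k(\mathfrak p)$, so $M$ is torsion-free of rank one over $B/\mathfrak p$. The restriction $\delta|_{\mathfrak p}$ is $B$-linear.

- If $\delta(\mathfrak p)=0$, then $\delta$ induces a derivation of $k(\mathfrak p)$. It vanishes by ($\dagger$), since the characteristic is zero. So $\delta=0$.
- If $\delta(\mathfrak p)\neq0$, the induction hypothesis applies to $B\to M/\delta(\mathfrak p)$, whose kernel is $\ker\delta+\mathfrak p$. Since $\mathfrak p^2\subset\ker\delta$, the extension $\ker\delta\subset\ker\delta+\mathfrak p$ is generated by elements whose squares and cubes lie in $\ker\delta$. So it also induces a finite universal homeomorphism. ∎

**Proposition 4.4.** *Suppose that $x$ satisfies (a) and (c). Then in Theorem 3.2 we can arrange that the chart is finite over $\operatorname{Spec}\Gamma(\mathcal X',\mathcal O)$.*

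*Proof.* We use the notation above for the chart. Inverting an element of $B_1$ gives a chart of an open substack of $\mathcal X'$, so we may do this freely near the chosen point over $x$.

Suppose inductively that $A$ is finite over $B_i$, and let $\mathfrak q\subset B_i$ correspond to the chosen point. The map
$$\delta=t-s:B_i\to\mathfrak n^i/\mathfrak n^{i+1}$$
is a derivation with kernel $B_{i+1}$. By Lemma 4.3 it suffices to verify ($\dagger$).

Let $\mathfrak p\subset\mathfrak q$ have residue characteristic zero. By Lemma 4.1 it corresponds to a point of $\mathcal X'$ whose image $y\in\mathcal X$ is a generization of $x$. Let hats denote completion at $\mathfrak p$. Thus $\widehat A$ is the product of the complete local rings of $W$ at the points over $\mathfrak p$, and $\widehat D=D\otimes_{A,s}\widehat A$. Since $s$ and $t$ agree on $B_1$ modulo nilpotents, both extend continuously to maps $\widehat A\to\widehat D$.

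A formal function at $y$ pulls back to an element $\varphi\in\widehat A$. We claim that $\psi=t(\varphi)-s(\varphi)$ is zero.

By flatness, $\widehat D$ embeds in the ring of functions on $\widehat R=R\times_{s,W}\operatorname{Spec}\widehat A$. The function $\psi$ vanishes on every infinitesimal neighborhood of the closed fibers of $\widehat R$, because the two maps to $\mathcal X$ are isomorphic. By Krull's intersection theorem, $\psi$ vanishes on an open substack containing the closed fibers.

This open substack contains the image of $T\times_W\operatorname{Spec}\widehat A$, since $T$ is finite. By (C1), it contains the generic point of every fiber component. Now $\widehat R$ is flat over $\widehat A$ with Cohen–Macaulay fibers, so all associated points of an atlas are generic in their fibers. Hence $\psi=0$.

By exactness of completion, $\varphi$ lies successively in $\widehat B_1,\dots,\widehat B_i$ and in $\ker\widehat\delta$. By (c), the residues of these elements fill out $k(y)$. By Lemma 4.2(3), $k(\mathfrak p)$ is algebraic over this field. This is ($\dagger$). ∎

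## 5. Coarse moduli space

Let $\mathcal X'$ have a chart $W$ which is finite over $U=\operatorname{Spec}\Gamma(\mathcal X',\mathcal O)$, and let $\pi:\mathcal X'\to U$ be the natural morphism. Then $U$ is of finite type over $S$. By Lemma 4.1, $\pi$ is bijective on isomorphism classes of geometric points. Since $W\to U$ is finite, $\pi$ is a universal homeomorphism. The equality $\pi_*\mathcal O=\mathcal O_U$ is preserved by flat base change.

**Lemma 5.1.** *Let $U'\to U$ be flat with $U'$ affine, and let $\mathcal Y\to\mathcal X'_{U'}$ be representable and étale. Let $\pi_*\mathcal Y$ be the étale sheaf on $U'$ of sections of $\mathcal Y$. For a geometric point $\xi$ of $\mathcal X'_{U'}$, the stalk of $\pi_*\mathcal Y$ at $\pi(\xi)$ is the set of $\operatorname{Aut}(\xi)$-fixed points of $\mathcal Y_\xi$.*

*Proof.* By a limit argument, we may replace $U'$ by its strict henselization at $\pi(\xi)$ and compute global sections. We keep the names $W$, $R$, $T$ for the base changes. Now $W$ is a disjoint union of strictly henselian local schemes. Each has exactly one $K$-point $b_i$ over $\pi(\xi)$, and $b_i\cong\xi$.

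A fixed point of $\mathcal Y_\xi$ determines a point of each $\mathcal Y_{b_i}$, hence a unique section $\sigma$ of $\mathcal Y$ over $W$. The locus in $R$ where $s^*\sigma=t^*\sigma$ is open and contains the fiber over $\pi(\xi)$. So it contains the image of $T$.

This locus is also a union of fiber components. Indeed, for geometric points $a,b$ of $W$, the map $\operatorname{Isom}(a,b)\to\mathcal Y_b$ given by $\phi\mapsto\phi\sigma(a)$ is locally constant. By (C1) the locus is all of $R$, so $\sigma$ descends. Conversely, the value at $\xi$ of any section is a fixed point. ∎

**Proposition 5.2.** *The morphism $\pi$ is a uniform coarse moduli map. Every representable étale morphism $\mathcal Y\to\mathcal X'$ preserving all stabilizers is the pullback of an étale algebraic space over $U$.*

*Proof.* Let $U'\to U$ be flat with $U'$ affine, and let $f:\mathcal X'_{U'}\to Z$ be a morphism to an algebraic space. Let $\xi$ be a geometric point and $Z'\to Z$ an affine étale neighborhood of $f(\xi)$. Stabilizers act trivially on the fibers of $\mathcal Y=\mathcal X'_{U'}\times_ZZ'$.

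By Lemma 5.1, $f$ lifts to $Z'$ over an affine étale neighborhood of $\pi(\xi)$. It then factors through that neighborhood, since $\pi_*\mathcal O=\mathcal O$.

Given two factorizations, lift both locally to $Z'$ with the same value at $\pi(\xi)$. The resulting sections of $\mathcal Y$ have the same germ by Lemma 5.1. As $Z'$ is affine, the factorizations agree near $\pi(\xi)$. So local factorizations are unique and glue, also over non-affine flat base changes.

For the last assertion, the sheaf $\pi_*\mathcal Y$ is represented by an étale algebraic space $U_1$ over $U$. The morphism $\mathcal X'\times_UU_1\to\mathcal Y$ is bijective on geometric fibers over $\mathcal X'$ by Lemma 5.1. So it is an isomorphism. ∎

**Lemma 5.3.** *If a stack has a chart, all its points satisfy (b).*

*Proof.* After extending $V$, lift $\xi\in\mathcal X(V)$ to the chart $W$. Then $\operatorname{Aut}(\xi)$ is closed in $R_V$, and each component of $\operatorname{Aut}(\xi)_\eta$ is a fiber component of $R_V$. By (C1) it contains the image of a point of $T_\eta$. That point specializes to the special fiber, since $T_V$ is finite over $V$. ∎

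*Proof of Theorem B(1).* If $x$ satisfies (a) and (c), apply Propositions 4.4 and 5.2.

Conversely, suppose that a representable étale neighborhood of $x$ has a coarse moduli space. Pulling back an affine étale chart of that space, we obtain a representable étale neighborhood $\mathcal X'$ of $x$ with a morphism to an affine scheme $U$. This morphism is injective on isomorphism classes of geometric points.

Let $W\to\mathcal X'$ be smooth of pure relative dimension $e$. Each non-empty geometric fiber of $W\to U$ is the image of some $W_\xi$, so it has pure dimension $e-d(\xi)$. By Chevalley's theorem, $d$ is lower semicontinuous on $\mathcal X'$, hence locally constant. This gives (a).

Slices of $\mathcal X'$ are quasi-finite over $U$, by (1.1). So Lemma 4.2(1) gives (c). ∎

*Proof of Theorem A.* Let $x$ be stable. Theorem 3.2 and Proposition 4.4 give a representable étale morphism $\mathcal X'\to\mathcal X$ preserving all stabilizers, with $\pi:\mathcal X'\to U$ as above. Let $\mathcal V$ be its image, an open neighborhood of $x$. All points of $\mathcal V$ are stable, by Theorem B(1) and Lemma 5.3. Thus $\mathcal X^s$ is open.

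Both projections $\mathcal X''=\mathcal X'\times_{\mathcal X}\mathcal X'\rightrightarrows\mathcal X'$ preserve all stabilizers. By Proposition 5.2 and uniqueness of coarse moduli spaces, $\mathcal X''$ has a coarse moduli space $U''$, and both projections are pullbacks of étale morphisms $U''\rightrightarrows U$. The triple product has coarse moduli space $U''\times_UU''$. By universality, $U''\rightrightarrows U$ is an étale groupoid.

Stabilizers act trivially on the fibers of $\mathcal X'\to\mathcal X$. So an element of $U(K)$ is an isomorphism class $[\xi]$ in $\mathcal X(K)$ together with a point of $\mathcal X'_\xi$. An element of $U''(K)$ is such a class together with two points of $\mathcal X'_\xi$. Hence the unramified morphism $U''\to U\times_SU$ is injective on geometric points, and is a monomorphism.

Let $X_{\mathcal V}=U/U''$. The morphism $\mathcal X'\to X_{\mathcal V}$ descends to $\mathcal V$. By the same description of points, $\mathcal X'\to\mathcal V\times_{X_{\mathcal V}}U$ is bijective on geometric fibers over $\mathcal V$. Both sides are representable and étale over $\mathcal V$, so this is an isomorphism.

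By Proposition 5.2 and étale descent, $\mathcal V\to X_{\mathcal V}$ is a uniform coarse moduli map and a universal homeomorphism. The chart is the required flat cover. The spaces $X_{\mathcal V}$ glue by uniqueness.

If $\mathcal X_{\mathbb Q}$ is reduced, then (a) implies (c) by Lemma 4.2(2). The assertion on reductive stabilizers is Proposition 6.1(2) below. ∎

*Proof of Theorem B(2).* If $\mathcal X^s=\mathcal X$, the required property follows from Lemma 5.1, applied over the schemes $U$ just constructed.

Conversely, assume that $X$ exists and has this property. Conditions (a) and (c) hold by Theorem B(1). Given $x$, take $\mathcal X'$ as in Theorem 3.2. There is an $\mathcal X$-morphism $\mathcal X\times_XU\to\mathcal X'$ for some étale neighborhood $U$ of the image of $x$.

After extending $V$, an object $\xi\in\mathcal X(V)$ with special fiber $x$ lifts to $\mathcal X\times_XU$ with the same automorphism group. The image of this lift in $\mathcal X'$ then has the same automorphism group too. Lemma 5.3 gives (b). ∎

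## 6. Comparing with GIT-like p-stability

In this section $\mathcal X$ is a 1-stack, and $G_x$ is the geometric stabilizer of $x$.

**Proposition 6.1.** *Let $x$ satisfy (a). Then $x$ satisfies (c) in each of the following cases.*

1. *The point $x$ has characteristic zero, and the representations of $G_x$ are semisimple.*
2. *The diagonal is separated, and $(G_x)^0_{\rm red}$ has no non-trivial smooth connected unipotent normal subgroup.*

*Proof.* Let $y$ be a generization of $x$ of characteristic zero. It suffices to show that the representations of $G_y$ are semisimple. Indeed, a dense open substack of $\mathcal N_0$ is a gerbe over an integral affine scheme, and its generic fiber is the residual gerbe $\mathcal G_y$. So the obstruction to lifting a function from $\mathcal N_r$ to $\mathcal N_{r+1}$ near $y$ lies in $H^1$ of a coherent sheaf on $\mathcal G_y$. After a field extension, this is $H^1$ of a representation of $G_y$.

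Choose a discrete valuation ring $V$ with algebraically closed residue field, and $\xi\in\mathcal X(V)$ with generic fiber $y$ and special fiber $x$. Let $H$ be the schematic closure of $\operatorname{Aut}(\xi)^0_\eta$ in $\operatorname{Aut}(\xi)$. It is a flat subgroup, and $\dim H_0=d(x)$ by (a). Since $y$ has characteristic zero, it suffices to treat the representations of $H_\eta$.

(1) The group $H_0$ has finite index in $G_x$, so its representations are semisimple. Any finite-dimensional representation of $H_\eta$ contains an $H$-stable lattice $M$: extend it to a coherent sheaf on $BH$ and divide by the torsion.

Let $Z^1$ be the $V$-module of cocycles $H\to M$. Differentiation embeds $Z^1$ in $\operatorname{Hom}(\operatorname{Lie}H,M)$, because $H_\eta$ is connected of characteristic zero. So $Z^1$ is finitely generated.

Every cocycle becomes a coboundary on $H_0$. By flatness, it is therefore the sum of a coboundary and a uniformizer times a cocycle. By Nakayama's lemma, all cocycles are coboundaries. Thus $H^1(H_\eta,M_\eta)=0$ for all $M_\eta$, as required.

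(2) By Chevalley's theorem, $H_\eta$ is an extension of an abelian variety by a connected affine group $L$. Let $N$ be the closure in $H$ of the unipotent radical of $L$. It is flat and normal.

A flat separated group algebraic space of finite type over $V$ with affine generic fiber is an affine scheme [An, 4.B and 2.3.1]. It is therefore a closed subgroup of some $\mathrm{GL}_r$ [BT, 1.4.5]. The identity $(g-1)^r=0$ extends from $N_\eta$ to $N$ by flatness.

So $(N_0)^0_{\rm red}$ is unipotent and normal in $(G_x)^0_{\rm red}$, and hence trivial. Thus $\dim N_\eta=0$ and $L$ is reductive. In any representation, $H_\eta$ and $L$ have the same image, so the representation is semisimple. ∎

**Corollary 6.2.** *Every GIT-like p-stable point is stable. So is every point of a stack with finite inertia.*

*Proof.* Near a GIT-like p-stable point, the inertia of $\mathcal X_{\rm red}$ has a smooth closed subgroup with connected fibers and finite quotient [Iw, Lemma 5.8]. This gives (a). Over a discrete valuation ring, each irreducible component of $\operatorname{Aut}(\xi)$ is the inverse image of a component of the finite quotient. This gives (b).

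For finite inertia, (a) and (b) are clear. In both cases (c) follows from Proposition 6.1(2). ∎

*Proof of Theorem C.* The implication (2) ⇒ (1) follows from Theorem A and Proposition 6.1(1).

For the converse we generalize [Iw, Example 4.2]. Suppose that $\operatorname{char}k=0$ and that $G$ has a non-semisimple representation. Then there is a non-split extension $0\to M\to E\to k\to0$ of representations. Let $z\in E$ lift $1$, and put
$$A=\operatorname{Sym}(E)/(M)^2=k[z]\oplus M[z],\qquad\mathcal X=[\operatorname{Spec}A/G].$$
Since $\mathcal X_{\rm red}=\mathbb A^1\times BG$, every $k$-point has stabilizer $G$ and satisfies (a) and (b).

A lift of the function $z$ at the generic point would be a $G$-invariant element of $z+M\otimes k(z)$. It would split $E\otimes k(z)$, and hence $E$. So (c) fails everywhere. By Theorem B(1), no non-empty open substack has a coarse moduli space. ∎

## 7. Application

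For connected stabilizers, Theorem A and Remark 2.2 leave only a numerical condition.

**Corollary 7.1.** *Let $\mathcal X$ have connected stabilizers of locally constant dimension, and suppose that $\mathcal X_{\mathbb Q}$ is reduced or empty. Then $\mathcal X$ has a uniform coarse moduli space, locally of finite type over $S$.*

Iwanari suggested applying pointwise stability to moduli of complexes [Iw, end of Section 5]. Let $Z$ be a smooth proper variety over a field $k$. Let $\mathcal M$ be the underived stack of all perfect complexes on $Z$. By Toën and Vaquié [TVa], it is a union of open Artin $n$-stacks locally of finite type.

**Corollary 7.2.** *Let $\mathcal X\subset\mathcal M$ be a locally closed substack on which*
$$\sum_{i\le0}(-1)^i\dim\operatorname{Ext}^i(E,E)$$
*is locally constant. If $\operatorname{char}k=0$, assume that $\mathcal X$ is reduced. Then $\mathcal X$ has a uniform coarse moduli space.*

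*Proof.* The Isom stacks are open in the linear stacks associated with perfect complexes, so the iterated diagonals are quasi-compact. The sheaf $\pi_0\operatorname{Aut}(E)$ is the unit group of the finite-dimensional algebra $\operatorname{Hom}(E,E)$. For $i>0$, the sheaf $\pi_i\operatorname{Aut}(E)$ is the vector group $\operatorname{Ext}^{-i}(E,E)$. Hence $\operatorname{Aut}(E)$ is connected, and its dimension is the displayed sum. Apply Corollary 7.1 on each open $n$-stack and glue. ∎

The coherence statement of [Iw, Proposition 7.1] also extends.

**Corollary 7.3.** *In Theorem A, the functor $\pi_*$ preserves coherence. In particular, if $X$ is proper over a field, then $H^0(\mathcal X^s,\mathcal F)$ is finite-dimensional for every coherent sheaf $\mathcal F$.*

*Proof.* Let $W\to\mathcal X^s\times_XU$ be a faithfully flat cover with $W$ finite over $U$. Then $\Gamma(U,\pi_*\mathcal F)$ is a submodule of the finite $\mathcal O(U)$-module $\Gamma(W,\mathcal F|_W)$. ∎
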